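\documentclass{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{subsection}
\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\QQb}{{\overline{\mathbb Q}}}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\an}{{\mathrm{an}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{An open image theorem for dynamical Belyi maps and other conservative maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a rational map over a number field which has at least three critical points and fixes all of them. Normalized Belyi maps are the case of exactly three. We determine the geometric Galois groups of the iterates of $f$. We then prove that the arboreal Galois group at a non-critical point $a$ has finite index in the generic group if and only if $a$ is neither periodic nor fixed by a non-trivial automorphism of $f$. Nothing is assumed about the reduction of $f$ or of $a$. As an application, the prime divisors of the dynamical sequences of $f$ have density zero.
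\end{abstract}

\maketitle

\section*{Introduction}

A rational map $f$ of degree $d\geq2$ over a number field $K$ gives rise to several sequences of Galois groups, whose study goes back to Odoni \cite{Od}. We write $G_{n,K}$ and $G_{n,\QQb}$ for the Galois groups of $f^n(x)-t$ over $K(t)$ and over $\QQb(t)$. For an algebraic point $a$ outside the postcritical set, $G_{n,a}$ is the Galois group of $f^n(x)-a$ over $K(a)$. The inverse limits act on the $d$-ary tree, and $G_{\infty,a}\subseteq G_{\infty,K}$. The dynamical counterpart of Serre's open image theorem asks when this inclusion has finite index; see \cite[Question 1.1]{BGJT}.

We answer this question for \emph{conservative} maps, that is, maps fixing each of their critical points. Conservative maps with two critical points are conjugate to $x^d$, and we exclude them. Those with three are, up to conjugacy, the normalized Belyi maps of Bouw, Ejder and Karemaker \cite{BEK}.

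Extending work on $-2x^3+3x^2$ in \cite{BFHJY}, the authors of \cite{BEK} computed $G_{\infty,\QQb}$ for all but two normalized Belyi maps. They also proved that $G_{\infty,a}\supseteq G_{\infty,\QQb}$ for $a\in\mathbb Q$ under conditions at four primes. The map must have good monomial reduction at a prime which divides $a$ exactly once, and $a$ must reduce to $0$, $1$ and $\infty$ at three primes of good separable reduction. These conditions exclude every integer $a$, and for many maps they exclude every $a$. Other specialization results for postcritically finite maps give equality outside a thin set when the monodromy group is a $p$-group \cite{BGJT}, or large image at infinitely many points for certain polynomials \cite{KNR}.

\bigskip
Our first result describes the geometric group. Let $\Gamma=G_{1,\QQb}$, and let $\chi$ be the projection of $\Gamma$ to its abelianization.

\begin{introtheorem}[Theorem \ref{thm:geom}]\label{A}
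Let $f$ be conservative with at least three critical points. For a suitable labeling of the tree, $G_{\infty,\QQb}$ consists of the automorphisms whose local permutations $\gamma_u$ lie in $\Gamma$ and satisfy $\chi(\gamma_u)=\sum_{i=1}^d\chi(\gamma_{ui})$ at every vertex $u$.
\end{introtheorem}

This extends \cite[Theorem 1]{BEK} to any number of critical points and removes its two exceptions. When $\Gamma=S_d$, Juul \cite{Ju} has recently given a general criterion for groups of this shape. Our main result concerns specialization. An \emph{automorphism} of $f$ is a M\"obius transformation over $\QQb$ commuting with $f$.

\begin{introtheorem}[Theorems \ref{thm:deep} and \ref{thm:open}]\label{B}
Let $K$ be a number field, let $f\in K(x)$ be conservative with at least three critical points, and let $a\in\PP^1(K)$ be non-critical.
\begin{enumerate}
\item The index $[G_{\infty,K}:G_{\infty,a}]$ is finite if and only if $a$ is not periodic and is not fixed by a non-trivial automorphism of $f$.
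\item If $a$ is not periodic, then $G_{\infty,\alpha}\supseteq G_{\infty,\QQb}$ for all but finitely many iterated preimages $\alpha$ of $a$.
\end{enumerate}
\end{introtheorem}

By Northcott's theorem, (1) leaves finitely many exceptions in $\PP^1(K)$. For a normalized Belyi map, the non-periodic exceptions are among $-1,1/2,2,e^{\pm\pi i/3}$, and there are none if the three ramification indices are distinct. The statement is false for general postcritically finite maps (Remark \ref{rem:basilica}). We do not obtain a bound for the index, so the criterion of \cite{BEK} remains useful for showing that it equals $1$.

The last result removes all Galois-theoretic and local hypotheses from \cite[Theorem 3]{BEK}.

\begin{introtheorem}[Corollary \ref{cor:seq}]\label{C}
Let $f$ be as in Theorem \ref{B}, and let $a,b\in\PP^1(K)$ with $f^i(b)\neq a$ for all $i\geq0$. The primes of $K$ modulo which some $f^i(b)$ is congruent to $a$ have natural density zero.
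\end{introtheorem}

In place of tame inertia at primes dividing $a$, we use wild inertia at a single place depending only on $f$. At this place an iterate of $f$ has inseparable, but usually bad, reduction. We show that for a positive proportion of the conjugates of a deep preimage of $a$, the local Galois group contains an inertia group of the generic cover. Equidistribution of small points on the cover then forces the global group to contain \emph{every} conjugate of that inertia group.

\medskip\noindent{\bfseries Outline of the paper.}
Section 1 treats the monodromy and the reduction of conservative maps. Section 2 contains the group theory and the proof of Theorem \ref{A}. Theorem \ref{B} is proved in Section 3, and Theorem \ref{C} in Section 4.

\section{Conservative maps}

Throughout, $f\in K(x)$ is conservative of degree $d$, and its set $C$ of critical points has at least three elements.

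\subsection{Monodromy}
Let $e_c$ be the ramification index at $c\in C$. The local monodromy at $c$ is an $e_c$-cycle. Since $\sum(e_c-1)=2d-2$, we have $d\geq3$, and at most one $e_c$ equals $d$. Put $\Gamma'=[\Gamma,\Gamma]$ and $A=\Gamma/\Gamma'$. Let $A_0\subseteq A^d$ consist of the vectors with sum zero.

\begin{lemma}\label{lem:Gamma}\mbox{}
\begin{enumerate}
\item The group $\Gamma$ is $2$-transitive and not of prime power order. The group $\Gamma'$ is transitive, and $[\Gamma,\Gamma']=\Gamma'$.
\item There is $c\in C$ with $e=e_c<d$ such that $\Gamma$ is transitive on $e$-element subsets and is normally generated by each of its $e$-cycles.
\item The vectors $\gamma x-x$ with $\gamma\in\Gamma'$ and $x\in A_0$ generate $A_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Theorem 5.3]{LO}, $\Gamma$ is $S_d$, or $A_d$ (and then $d\geq4$), or $\mathrm{PGL}_2(\mathbb F_5)\subset S_6$, the last only for the indices $(4,4,5)$. This gives (1). For (2), take any $e_c<d$ if $\Gamma=A_d$. Otherwise at least two indices are even, and we take an even $e_c<d$.

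If $|A|$ is prime to $d$, then $A^d=A\oplus A_0$, and (3) follows from the transitivity of $\Gamma'$. In the remaining cases $|A|=2$ and $\Gamma'$ is $2$-transitive, so every vector of weight two has the form $\gamma x-x$.
\end{proof}

\subsection{Reduction of conservative maps}
Write $f=P/Q$ in lowest terms, and put
\[
W=P'Q-PQ',\qquad \psi=(f')^{d-1}\,W/(W\circ f).
\]

\begin{lemma}\label{lem:norm}
The product of $\psi$ over a fiber of $f$ is a constant $\nu\in K^\times$, and $v(\nu)>0$ for some finite place $v$.
\end{lemma}

\begin{proof}
Let $R=\sum(e_c-1)[c]$. The differential $\theta=(dx)^{d-1}/W$ has divisor $-R$, so $\psi=f^*\theta/\theta$ has divisor $dR-f^*R$. As $f_*R=R$, the norm of $\psi$ is constant.

Embed $K$ in $\mathbb C$. Then $f$ is hyperbolic, hence expanding on its Julia set, which is compact and avoids $C$. For $t$ in this set and $n$ large, $(f^n)^*\theta/\theta=\prod_{i<n}\psi\circ f^i$ therefore has modulus $>1$ on $f^{-n}(t)$. Its geometric mean there is $|\nu|^{n/d}$. Thus $|\nu|>1$ at every infinite place, and the product formula gives $v$.
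\end{proof}

We fix such a place $v$, of residue characteristic $p$, and an embedding $\QQb\subset\mathbb C_v$. Let $\mu$ be the equilibrium measure of $f$ on the Berkovich line over $\mathbb C_v$. It satisfies $f^*\mu=d\mu$, and its support is the Julia set; see \cite[Chapter 10]{BR}.

\begin{proposition}\label{prop:insep}
In a suitable coordinate over $\overline{K_v}$, some iterate $g=f^m$ has non-constant inseparable reduction.
\end{proposition}

\begin{proof}
Outside the attracting basins of the points of $C$, the function $v(\psi)$ is bounded and continuous. Its integral against $\mu$ is $v(\nu)/d>0$. Periodic points equidistribute \cite[Th\'eor\`eme 2]{FRL}, so $v(\psi)$ has positive mean on the points of exact period $n$ for all large primes $n$. The product of $\psi$ along such a cycle is the $(d-1)$st power of its multiplier. Hence there are infinitely many attracting cycles.

Rivera-Letelier \cite[Th\'eor\`eme 2 and \S4]{RL} proved that the immediate basin of an attracting cycle consists of discs, with at most $d-1$ exceptions. We may thus choose an iterate $g$ and a coordinate such that the open unit disc is mapped onto itself by $g$ and is attracted to the fixed point $0\notin C$. Then $g$ fixes the Gauss point, so its reduction $\bar g$ is non-constant. The critical points of $g$ are mapped into $C$, so none lies in the disc. Consequently $|g'|=|g'(0)|<1$ there, and $\bar g'=0$.
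\end{proof}

We fix $g=f^m$ and denote the Gauss point by $\zeta$.

\begin{lemma}\label{lem:U}\mbox{}
\begin{enumerate}
\item The point $\zeta$ lies in the support of $\mu$ and has a basis of open neighborhoods $U$ with $U\subseteq g(U)$.
\item Given $a\in\PP^1(K)$, we may choose the coordinate so that $a$ and all its iterated preimages are integral.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\deg\bar g\geq2$, the point $\zeta$ is repelling, so it lies in the Julia set. Apart from finitely many \emph{bad} ones, each residue class $b$ is mapped by $g$ onto the class $\bar g(b)$.

The residue field is $\overline{\mathbb F}_p$, so any finite set of classes lies in a finite $\bar g$-stable set $\Sigma$ containing the bad ones. Choose a center in each class of $\Sigma$, and let $U$ be the complement of the closed discs of radius $r<1$ about these centers. Such sets form a neighborhood basis. For $r$ close to $1$, the image of the annulus $U\cap b$ contains $U\cap\bar g(b)$ for each $b\in\Sigma$. Since $\bar g$ is surjective, (1) follows.

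For (2), choose a cycle of $\bar g$ containing no bad class and no class of a point of $\bigcup_{0\leq i<m}f^{-i}(a)$. No iterated preimage of $a$ reduces into this cycle. Move one of its classes to $\infty$ by a coordinate change fixing $\zeta$.
\end{proof}

\section{Arboreal Galois groups}

\subsection{A group of automorphisms of the $d$-ary tree}
Let $T$ be the tree of words in $\{1,\dots,d\}$, and $T_u$ the subtree with root $u$. For $\gamma\in\Aut(T)$, the \emph{section} $\gamma|_u$ is defined by $\gamma(uw)=\gamma(u)\gamma|_u(w)$. The \emph{label} $\gamma_u\in S_d$ is the action of $\gamma|_u$ on level one.

\begin{definition}
Let $E$ be the group of all $\gamma$ with $\gamma_u\in\Gamma$ and $\chi(\gamma_u)=\sum_i\chi(\gamma_{ui})$ for all $u$. Let $E(n)$ be the subgroup acting trivially on level $n$, and put $E_n=E/E(n)$.
\end{definition}

We also write $E(n)$ for its image in $E_k$. For $n\geq1$ the kernel of $E_{n+1}\to E_n$ is $\Lambda^{d^{n-1}}$, where $\Lambda\subseteq\Gamma^d$ is the preimage of $A_0$.

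Let $B\subseteq E$ consist of the elements with root label in $\Gamma'$. Let $B_u$ and $R_u$ be the copies of $B$ and $E(1)$ acting on $T_u$ and trivially elsewhere. They lie in $E$, and $E(n+1)=\prod_{|u|=n}R_u$. Every element of $E$ is the section of some element of $E(n)$ at a prescribed vertex of level $n$. The group $B_u$ is transitive on each level of $T_u$. Hence $E$ is transitive on the ordered pairs of vertices of level $n$ whose paths separate at a given level.

The next lemma uses the double commutator argument for branch groups \cite{Gr}; compare \cite{Pe}.

\begin{lemma}\label{lem:normal}
Let $N\subseteq E$ be a closed subgroup.
\begin{enumerate}
\item If $N$ moves $u$ and is normalized by $B_u$, then $N\supseteq R_u$. In particular, if $N$ is normal and $N\not\subseteq E(n)$, then $N\supseteq E(n+1)$.
\item Suppose that $N$ is normalized by an open subgroup. For each $u$ of sufficiently large level, either $N$ acts trivially on $T_u$ or it contains an open subgroup of $B_u$.
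\item If $N$ contains the stabilizer of a vertex $w$, it is the stabilizer of a vertex on the path to $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $d\geq3$, we have $[\Lambda,\Lambda]=(\Gamma')^d$. Taking also commutators with elements whose only non-trivial label lies in $\Gamma'$, Lemma \ref{lem:Gamma}(3) shows that the image of $[B,B]$ contains $\ker(E_{n+1}\to E_n)$ for all $n\geq1$. So the closure of $[B,B]$ contains $E(1)$. If $\gamma\in N$ moves $u$ and $h,h'\in B_u$, then $[h,h']=[[h,\gamma],h']\in N$. This proves (1).

In (2), take the level so large that $B_u$ normalizes $N$. If $N$ moves $w\in T_u$, it contains $R_w$ and its $B_u$-conjugates. These generate an open subgroup of $B_u$.

In (3), let $u$ be the last vertex on the path that $N$ fixes. If $u\neq w$, let $u'$ be the next one. Then $N$ moves $u'$ and contains $B_{u''}$ for the other children $u''$ of $u$. So it contains $B_{u'}$, and hence the stabilizer of $u'$. The latter is maximal in the stabilizer of $u$, because $\Gamma$ is primitive.
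\end{proof}

\begin{proposition}\label{prop:local}
There is $k_1\geq2$ with the following property. If $H\subseteq E$ is a closed subgroup, and for every $u$ the stabilizer of $u$ in $H$ induces $E_{k_1}$ on the first $k_1$ levels of $T_u$, then $H=E$.
\end{proposition}

\begin{proof}
The group $B$ contains the iterated wreath products of $\Gamma'$, so it has unbounded exponent. Choose $h\in B$ and $k_1$ with $h^{|\Gamma|}\notin E(k_1-2)$. We show by induction on $n\geq k_1$ that $H$ maps onto $E_n$.

Assume this for $n$, and let $u$ have level $n+1-k_1$. Choose $\gamma\in H$ agreeing up to level $n$ with the copy of $h$ in $B_u$. In $E_{n+1}$, the element $\gamma^{|\Gamma|}$ is supported on $T_u$, and it moves a vertex at depth $k_1-2$ in $T_u$. The elements of the image of $H$ that are supported on $T_u$ form a normal subgroup of $E_{k_1}$. By Lemma \ref{lem:normal}(1), this subgroup contains $E(k_1-1)$. Varying $u$, we obtain all of $\ker(E_{n+1}\to E_n)$.
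\end{proof}

\subsection{Determination of the geometric group}
The following proof adapts the use of powers of inertia generators in \cite[\S2]{BEK}.

\begin{theorem}\label{thm:geom}
For a suitable labeling of the tree, $G_{\infty,\QQb}=E$.
\end{theorem}

\begin{proof}
Put $G=G_{\infty,\QQb}$. Label the tree by lifting paths from a base point to its $d$ preimages \cite[Chapter 5]{Ne}. Then sections of elements of $G$ lie in $G$, so all labels lie in $\Gamma$. Each vertex stabilizer induces $\Gamma$ on the children of the vertex.

Let $\gamma$ be a loop around $c\in C$. If $\gamma$ fixes the letter $i$, then $\gamma|_i=1$. Otherwise $\gamma^{e_c}|_i$ is conjugate to $\gamma$, and its root label is the product of the $\gamma_j$ along the cycle. Thus the homomorphism $\gamma\mapsto\chi(\gamma_\emptyset)-\sum_i\chi(\gamma_i)$ vanishes on topological generators of $G$. Applying it to sections gives $G\subseteq E$.

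Suppose that $G$ maps onto $E_n$, where $n\geq1$, and put $N=\ker(G_{n+1,\QQb}\to G_{n,\QQb})$. Take $c$ and $e$ from Lemma \ref{lem:Gamma}(2), and a loop $\gamma$ around $c$. Under $f^n$ the point $c$ has ramification index $e^n$, while the other points above $c$ have smaller powers of $e$ as indices. Hence $h=\gamma^{e^n}$ lies in $N$. Its labels on level $n$ are mutually conjugate $e$-cycles on the vertices of a regular $e$-ary subtree, and are trivial elsewhere.

Let $w\neq w'$ have level $n$. As $e<d$, some conjugate of $h$ is non-trivial at $w$ and trivial at $w'$. The projection of $N$ at $w$ is normal in $\Gamma$, so it equals $\Gamma$. The same then holds for the normal subgroup $N_{w'}\subseteq N$ of elements trivial at $w'$. An iterated commutator of all the $N_{w'}$ is therefore a copy of $\Gamma'$ supported at $w$. Thus $N\supseteq(\Gamma')^{d^n}$.

It remains to find the image of $N$ in $A_0^{d^{n-1}}$. Its projection to the factor at a vertex $u$ of level $n-1$ is $\Gamma$-stable, and contains a generator of $A$ times the indicator vector of an $e$-element set. By Lemma \ref{lem:Gamma}(2), the projection is $A_0$. Now take commutators with lifts of those elements of $E_n$ whose only non-trivial label is at $u$ and lies in $\Gamma'$. By Lemma \ref{lem:Gamma}(3), the image contains the whole factor at $u$. So $N=\Lambda^{d^{n-1}}$.
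\end{proof}

\subsection{Descent}
For the Belyi maps covered by \cite[Theorem 1]{BEK}, Ejder \cite{Ej} showed that the index below is at most $2$. See \cite{FA} for branch groups in general.

\begin{proposition}\label{prop:descent}
The index $[G_{\infty,K}:E]$ is finite.
\end{proposition}

\begin{proof}
Enlarge $K$ so that $G_{2,K}=E_2$. An element of $\ker(G_{n+1,K}\to G_{n,K})$ is determined by its actions on the roots of $f^2(x)-y$ over $K(y)$, for $y\in f^{-(n-1)}(t)$. So this kernel has order at most $|\Lambda|^{d^{n-1}}$, and $G_{n,K}=E_n$ for all $n$.
\end{proof}

\section{Specialization}

In this section we prove Theorem \ref{B}. By Proposition \ref{prop:descent} we may assume that $G_{\infty,K}=E$. The Galois closure $t:Z_\ell\to\PP^1$ of $f^\ell$ is then a geometrically irreducible $E_\ell$-cover over $K$. Each vertex $u$ of level $j\leq\ell$ gives a function $y_u$ on $Z_\ell$ with $f^j(y_u)=t$. We write $Z_\ell^\an$ for the Berkovich curve over $\mathbb C_v$.

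Let $a\in\PP^1(K)$ be non-periodic. A \emph{branch} above $a$ is a sequence $(x_n)$ with $x_0=a$ and $f(x_{n+1})=x_n$; its terms are distinct. We use the coordinate of Lemma \ref{lem:U}(2), and put $k=m+1+k_1$.

Let $F\subset\mathbb C_v$ be a finite extension of the completed maximal unramified extension of $K_v$ over which the coordinate is defined. By Epp's theorem \cite{Epp}, we may choose $F$ so that the Gauss valuation of $F(t)$ has ramification index $1$ in $F(Z_k)$. Let $\cO$ be its valuation ring and $\varpi$ a uniformizer. We normalize $v(\varpi)=1$.

\subsection{Ramification along a branch}
Let $\Omega=\Omega_{\cO_{\overline F}/\cO}$. For $L/F$ finite with uniformizer $\pi$, the module $\Omega_{\cO_L/\cO}$ is generated by $d\pi$, and the annihilator of $d\pi$ in $\Omega$ is generated by the different of $L/F$ \cite{Fo}. For $x\in\cO_{\overline F}$, let $\delta(x)$ be the valuation of the annihilator of $dx$, and let $\Delta(x)$ be the valuation of the different of $F(x)/F$. Put
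\[
\rho(x)=\Delta(x)-\delta(x)\geq0.
\]
We repeatedly use the following fact, valid for integral $b$ and $q$:
\begin{equation}\label{eq:chain}
b\,dy=q\,dx\ \text{ and }\ \delta(x)>v(q)\quad\Longrightarrow\quad\delta(y)=\delta(x)+v(b)-v(q).
\end{equation}
For a branch $(x_n)$ put $S_n=v((f^n)'(x_n))$. The proof of (2) below follows the method of the ramification bounds in \cite{Fo2,AS}.

\begin{lemma}\label{lem:branch}
There is an integer $C_0\geq1$ such that the following hold on every branch above $a$.
\begin{enumerate}
\item We have $|S_n-S_{n-1}|\leq C_0$. If $\delta(x_{n-1})>C_0$, then $\delta(x_n)-\delta(x_{n-1})=S_n-S_{n-1}$.
\item We have $\Delta(x_n)\leq3C_0+\max_{i\leq j\leq n}(S_j-S_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f=P/Q$ with $P,Q\in\cO[X]$. Put $q_i=Q(x_i)$ and $b_i=P'(x_i)-x_{i-1}Q'(x_i)$. Then
\[
b_i\,dx_i=q_i\,dx_{i-1},\qquad b_i/q_i=f'(x_i),\qquad b_iq_i=W(x_i).
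\]
The critical points are attracting fixed points different from $a$, so the iterated preimages of $a$ stay away from them. Hence $v(b_i)$ and $v(q_i)$ lie in some fixed interval $[0,C_0]$. This gives (1).

Suppose that $\Delta=\Delta(x_n)$ violates (2). Let $\pi$ be a uniformizer of $F(x_n)$, with minimal polynomial $M$, and let $\pi'$ be a nearest other root of $M$. On the smallest closed disc $D$ containing $\pi$ and $\pi'$, we have $v(M)\geq v(M'(\pi))=\Delta$. If $r\in\cO[X]$ satisfies $v(r(\pi))\leq C_0$, then $r$ divides $\varpi^{C_0}$ modulo $M$. So $r$ has no zero on $D$, and its valuation there is constant.

Write $x_i=r_i(\pi)$ with $r_i\in\cO[X]$ and $r_0=a$. We construct analytic functions $h_i$ on $D$, with $h_0=a$ and $f(h_i)=h_{i-1}$, which agree with $r_i$ at $\pi$ and $\pi'$ and satisfy
\[
v(h_i-r_i)\geq m_i:=\Delta-C_0-\max_{j\leq i}(S_i-S_j).
\]
Note that $m_i>2C_0$. Given $h_{i-1}$, put $\Psi=P-h_{i-1}Q$. As $M$ divides $P(r_i)-r_{i-1}Q(r_i)$, the function $\Psi(r_i)$ vanishes at $\pi$ and $\pi'$ and has valuation at least $\min(\Delta,m_{i-1}+v(q_i))>2C_0$. The function $\Psi'(r_i)$ has constant valuation $v(b_i)\leq C_0$. Hensel's lemma gives a root $h_i$ of $\Psi$ such that $h_i-r_i$ is a unit times $\Psi(r_i)/b_i$. It has the required properties.

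Finally, $h_n$ takes values in the finite set $f^{-n}(a)$, so it is constant. Thus $r_n(\pi)=r_n(\pi')$, which contradicts $F(x_n)=F(\pi)$.
\end{proof}

Near $\zeta$, taking a preimage under $g$ increases $\delta$ and makes $\rho$ small. Write $g=P_g/Q_g$ in lowest terms over $\cO$, with $Q_g\not\equiv0\pmod\varpi$.

\begin{lemma}\label{lem:step}
Let $y$ and $x=g(y)$ lie in $\cO_{\overline F}$. Suppose that $v(Q_g(y))<\min(1/8,\delta(x))$. Then
\[
\delta(y)\geq\delta(x)+3/4,\qquad \rho(y)\leq\max(\rho(x)-1/16,\ 1/4).
\]
\end{lemma}

\begin{proof}
Put $b=P_g'(y)-xQ_g'(y)$. As $\bar g$ is inseparable, $\varpi$ divides $bQ_g(y)$, so $v(b)>7/8$. Applying \eqref{eq:chain} to $b\,dy=Q_g(y)\,dx$ gives the first inequality. If we define $\kappa$ by $\Delta(y)=\Delta(x)+v(b)-\kappa$, it also gives
\[
\rho(y)\leq\rho(x)-\kappa+1/8.
\]
The minimal polynomial of $y$ over $F(x)$ divides $P_g-xQ_g$. So the conductor of the order $\cO_{F(x)}[y]$ has a generator $c$ with $v(c)\leq\kappa$. For a uniformizer $\pi$ of $F(y)$, both $c$ and $c\pi$ lie in this order, and $c\,d\pi=d(c\pi)-\pi\,dc$. Therefore
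\[
\Delta(y)-\kappa\leq\max(\Delta(x),\delta(y)).
\]
So either $\kappa\geq v(b)/2$, and then $\rho(y)\leq\rho(x)-5/16$; or $\rho(y)\leq\kappa$, and then $\rho(y)\leq\rho(x)/2+1/16$. Both imply the claim.
\end{proof}

Let $\xi$ run through the extensions of the Gauss valuation to $F(Z_k)$, with inertia and decomposition groups $I_\xi\trianglelefteq D_\xi\subseteq E_k$. As the ramification index is $1$, each $I_\xi$ is a $p$-group. For some $u$ of level $m$, the valuation $\xi$ restricts to the Gauss valuation of $F(y_u)$, whose residue extension $\bar g$ is inseparable. Hence $I_\xi\not\subseteq E(m)$, and Lemma \ref{lem:normal}(1) gives
\begin{equation}\label{eq:closure}
\langle I_\xi:\text{all }\xi\rangle\supseteq E(m+1).
\end{equation}
For $z\in Z_k(\overline F)$, let $D_z\subseteq E_k$ be the stabilizer of its $\Gal(\overline F/F)$-orbit.

\begin{lemma}\label{lem:inertia}
For every sufficiently small open $U\ni\zeta$, the preimage of $U$ in $Z_k^\an$ is a disjoint union of open sets $U_\xi$, permuted by $E_k$ like the $\xi$, such that each $\overline F$-point $z\in U_\xi$ has the following properties.
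\begin{enumerate}
\item We have $D_z\subseteq D_\xi$.
\item If $x=t(z)$ is integral, $\delta(x)>1$ and $\rho(x)\leq1/4$, then $I_\xi\subseteq D_z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Separate the points $\xi$ equivariantly by open sets in the Berkovich curve over $F$. As $t$ is finite, these sets cover $t^{-1}(U)$ for small $U$. This gives the $U_\xi$ and (1).

Every finite extension of $\overline{\mathbb F}_p(t)$ is simple, since this field has degree of imperfection $1$. By approximation, we may choose $w\in F(Z_k)$, integral over $\cO[t]$, whose residues at the $\xi$ generate the residue fields and have distinct minimal polynomials. Then $\Pi(t,X)=\prod_{\gamma\in E_k}(X-w\circ\gamma)$ lies in $\cO[t,X]$ and has squarefree reduction. The residue of $\Pi_X(t,w)$ at $\xi$ vanishes, by inseparability. A reduced plane curve over $\overline{\mathbb F}_p$ is generically smooth, so the residue of $\Pi_t(t,w)$ does not vanish. After shrinking $U$, we thus have on $U_\xi$
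\[
v(\Pi_t(t,w))<1/8,\qquad v(w-w\circ\gamma)>1/2\quad\text{for }\gamma\in I_\xi.
\]
Let $z$ be as in (2), and put $c_\gamma=v(w(z)-w(\gamma z))\geq0$. Differentiating $\Pi(x,w(z))=0$ and using \eqref{eq:chain} gives the first inequality in
\[
\delta(x)-\tfrac18+\sum_{\gamma\neq1}c_\gamma\ \leq\ \delta(w(z))\ \leq\ \Delta(x)+\sum_{1\neq\gamma\in D_z}c_\gamma .
\]
The second holds because the right side bounds the valuation of the different of $F(x,w(z))/F$. Hence $\sum_{\gamma\notin D_z}c_\gamma\leq3/8$, which proves (2).
\end{proof}

To apply Lemma \ref{lem:step} we need points with $\delta>0$. The next lemma produces them from pairs of preimages.

\begin{lemma}\label{lem:pair}
There exist $\eta>0$, vertices $u,u'$ of some level $j$ with different first letters, and an open set $\cW\subseteq Z_j^\an$, with the following properties. The set $\cW$ contains a point at which $y_u=y_{u'}=\zeta$. At every $\overline F$-point of $\cW$ where $y_u$ and $y_{u'}$ are integral, $\max(\delta(y_u),\delta(y_{u'}))>\eta$.
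\end{lemma}

\begin{proof}
Let $F^*\supset F$ be a complete discretely valued field with uniformizer $\varpi$ and perfect residue field, containing an integer $y^*$ whose residue is transcendental over $\overline{\mathbb F}_p$. Let $\Omega^*$ be the analogue of $\Omega$ for $F^*$. Put $y_0=g(y^*)+\varpi$. Choose integers $y_n\in\overline{F^*}$ with transcendental residues such that $g(y_{n+1})=y_n$ and $y_1$ has the same residue as $y^*$. Then $y_1-y^*$ is a root of an Eisenstein polynomial of degree $>1$, so $dy_1\neq0$ in $\Omega^*$.

Choose $\epsilon\in F$ whose valuation is the Gauss valuation of $g'$, and put $r_n=\epsilon^{-n}(g^n)'$. The elements $r_n(y_n)$ are units, and $\omega_n=r_n(y_n)\,dy_n$ satisfies $\epsilon\omega_{n+1}=\omega_n$. By Fontaine \cite[Th\'eor\`eme 1]{Fo}, the inverse limit of $\Omega^*$ under multiplication by $\epsilon$ is the first Tate twist of the completion of $\overline{F^*}$. By Tate \cite[\S3.3]{Ta}, it has no non-zero Galois invariants. So for some $n$, the point $y=y_n$ has a conjugate $y'$ over $F^*$ such that
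\[
\omega=r_n(y)\,dy-r_n(y')\,dy'
\]
is non-zero in $\Omega^*$. Note that $g^n(y)=g^n(y')$.

By Epp's theorem there is a finite extension $F'/F$ whose uniformizer $\varpi'$ is also a uniformizer of the valuation ring $V$ of $F'(y,y')$. Let $V_0$ be obtained by adjoining $y'$ to the integral closure of $\cO_{F'}[y]$ in this field. Then $V$ is a localization of $V_0$ and is essentially smooth over $\cO_{F'}$, so $\Omega_{V/\cO_{F'}}$ is free. In $\Omega_{V/\cO}$ the element $\omega$ is non-zero and is killed by $\epsilon^n$. Hence $\omega=c\,d\varpi'$ with $c\in V$ and $v(c)<\delta(\varpi')$. Multiplying by a unit of $V$, we get a relation
\[
b\,dy+b'\,dy'=c\,d\varpi'\quad\text{in }\Omega_{V_0/\cO},\qquad b,b',c\in V_0,
\]
with $v(c)<\delta(\varpi')-\eta$ for some $\eta>0$.

Let $j$ be minimal with $f^j(y)=f^j(y')$. Embed $F'(y,y')$ in $F'(Z_j)$ by $y=y_u$ and $y'=y_{u'}$. The valuation extends to a point of $Z_j^\an$, and we let $\cW$ be its neighborhood $\{v(c)<\delta(\varpi')-\eta\}$. Wherever $y$ and $y'$ are integral, so is all of $V_0$, and the relation specializes to $\Omega$. This gives the claim.
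\end{proof}

\subsection{Equidistribution}
Let $\hat h$ be the canonical height of $f$. We choose $\sigma\in\Gal(\QQb/K)$ at random with respect to Haar measure. A sequence is \emph{generic} if each proper subvariety contains only finitely many of its terms. Let $\mu_\ell$ be the $E_\ell$-invariant probability measure on $Z_\ell^\an$ with image $\mu$. Its support is the preimage of the Julia set.

\begin{lemma}\label{lem:equi}
Let $z_n,z_n'\in Z_\ell(\QQb)$ be generic sequences with $\hat h(t(z_n))\to0$ and $\hat h(t(z'_n))\to0$. For measurable $\cB\subseteq\Gal(\QQb/K)$ and open $\cU,\cU'\subseteq Z_\ell^\an$,
\[
\liminf\Pr(\sigma\in\cB,\ \sigma z_n\in\cU)\geq\Pr(\cB)\,\mu_\ell(\cU).
\]
If $(z_n,z_n')$ is generic in $Z_\ell^2$, then moreover
\[
\liminf\Pr(\sigma\in\cB,\ \sigma z_n\in\cU,\ \sigma z_n'\in\cU')\geq\Pr(\cB)\,\mu_\ell(\cU)\,\mu_\ell(\cU').
\]
\end{lemma}

\begin{proof}
Apply Yuan's theorem \cite[Theorem 3.1]{Yu} to the pullback to $Z_\ell$ of $\cO(1)$ with its canonical metric, and to its external square. Over every finite extension of $K$, the Galois orbits equidistribute to $\mu_\ell$, respectively to a measure with image $\mu_\ell\otimes\mu_\ell$ \cite[\S2]{CL}. This proves the lemma when $\cB$ is a coset of an open normal subgroup. Any $\cB$ is approximated in measure by finite unions of such cosets.
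\end{proof}

Let $s$ be the function $v(f')$ on the Berkovich line, truncated to $[-C_0,C_0]$. The truncation changes nothing on the iterated preimages of $a$, nor on the Julia set, which lies in their closure. Put $\lambda=v(\nu)/(d(d-1))>0$.

A \emph{random backward orbit} starts at a point $x_0$ of the Julia set and chooses successive preimages uniformly, counted with multiplicity. If $x_0$ has law $\mu$, so does every $x_n$. By Lemma \ref{lem:norm}, the variables $v(\psi(x_n))/(d-1)-\lambda$ are bounded martingale differences. Their partial sums differ from $S_n-\lambda n$ by a bounded amount, because $v(W)$ is bounded on the Julia set. Azuma's inequality gives $c>0$ such that, uniformly in $x_0$,
\begin{equation}\label{eq:azuma}
\Pr(S_n\leq3\lambda n/4)\ll e^{-cn}.
\end{equation}

We now fix a branch $(\alpha_n)$ above $a$. Its conjugates could a priori form a very small part of the tree, so we need a substitute for \eqref{eq:azuma}.

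\begin{lemma}\label{lem:drift}
Let $S_n$ be computed on the branch $(\sigma\alpha_n)$. For each $\varepsilon>0$ there is $J$ such that, for every $n$, with probability at least $1-\varepsilon$,
\[
S_i\geq S_n\ \text{ for all }i\geq n+J,\qquad S_i\leq S_n\ \text{ for all }i\leq n-J.
\]
\end{lemma}

\begin{proof}
By \cite[Theorem 1.14]{Ba}, there is $c_1>0$ such that an extension of $K$ of degree $D$ contains $O(D\log2D)$ points with $\hat h\leq c_1/D$. Applied to $\alpha_0,\dots,\alpha_n$, this gives $[K(\alpha_n):K]\gg n^{1/2}$.

Let $\varphi$ be a continuous function which is piecewise affine on a finite subtree of hyperbolic space and locally constant off it. By \cite[Th\'eor\`eme 7, with the corrigendum]{FRL}, the mean of $\varphi$ over the $D$ conjugates of a point $\alpha$ differs from $\int\varphi\,d\mu$ by
\[
\ll\bigl(\hat h(\alpha)+D^{-1}\log2D\bigr)^{1/2}\bigl(\mathrm{Lip}(\varphi)+\langle\varphi,\varphi\rangle^{1/2}\bigr).
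\]
Here $\mathrm{Lip}$ refers to the spherical metric and $\langle\varphi,\varphi\rangle$ is the Dirichlet energy. Take $\varphi=\phi(\sum_{i<\ell}s\circ f^i)$, where $\phi$ equals $1$ up to $\lambda\ell/2$, equals $0$ from $3\lambda\ell/4$ on, and is affine in between. Its Lipschitz constant and energy are at most $C_1^\ell$ for a constant $C_1$. With \eqref{eq:azuma} we get
\[
\Pr(S_n-S_{n-\ell}\leq\lambda\ell/2)\ll e^{-c\ell}+C_1^\ell n^{-1/5}\qquad(1\leq\ell\leq n).
\]
Call the block $[n-\ell,n]$ bad if this event occurs.

Consider any interval $[i,i+r]$ with $r$ large, and let $\ell$ be the integer part of a small multiple of $\log r$. All but $O(\sqrt r)$ of its steps can be divided into blocks of length $\ell$ ending at levels $n\geq\sqrt r$. Each block is bad with probability $\ll r^{-c_2}$, where $c_2>0$. The steps are bounded by $C_0$, so if $S_{i+r}-S_i\leq\lambda r/4$, a fixed positive proportion of the blocks is bad. By Markov's inequality,
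\[
\Pr(S_{i+r}-S_i\leq\lambda r/4)\ll r^{-c_2}.
\]
Sum this over the intervals beginning or ending at $n$ whose lengths follow a geometric progression starting at $J$. If the ratio is close enough to $1$, the bound on the steps takes care of the intermediate lengths. The total exceptional probability is $\ll J^{-c_2}$.
\end{proof}

\subsection{Comparing $G_{\infty,\alpha}$ and $E$ at deep preimages}

\begin{proposition}\label{prop:escape}
For some $n_0$, the set $\cB=\{\sigma:\delta(\sigma\alpha_n)>C_0\text{ for all }n\geq n_0\}$ has positive measure.
\end{proposition}

\begin{proof}
Take $\eta,j,u,u',\cW$ from Lemma \ref{lem:pair}. Choose $U\subseteq g(U)$ on which $v(Q_g)<\min(1/8,\eta)$, and shrink $\cW$ so that $y_u$ and $y_{u'}$ map it into $U$. It still contains a point above the Julia set, so $\mu_j(\cW)>0$. By \eqref{eq:azuma}, there is $L>0$ such that a random backward orbit satisfies $S_n>-L$ for all $n$ with probability at least $3/4$. Choose $N$ with $3N/4>C_0+L$.

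For $J\geq1$ put $\ell=j+mN+J$, and fix vertices $w,w'$ of level $\ell$ above $u,u'$. Along the paths to $w$ and $w'$, a point of $Z_\ell^\an$ defines two backward orbits, starting at $y_u$ and $y_{u'}$. Let $\cW_J$ be the open set of points above $\cW$ for which both orbits satisfy:
\begin{itemize}
\item the terms number $m,2m,\dots,Nm$ lie in $U$;
\item the successive partial sums of $s$ over the remaining $J$ terms exceed $-L$.
\end{itemize}
The group $B_u\times B_{u'}$ preserves $\mu_\ell$ and is transitive on the possible pairs $(w,w')$. Averaging over these pairs and using $U\subseteq g(U)$, we find
\[
\mu_\ell(\cW_J)\geq\kappa:=\tfrac12 d^{-2mN}\mu_j(\cW).
\]
This bound does not depend on $J$. Take $J$ from Lemma \ref{lem:drift} with $\varepsilon=\kappa/4$.

The degrees $[K(\alpha_n):K]$ are unbounded. So for infinitely many $n$ there is $\tau_n\in\Gal(\QQb/K(\alpha_n))$ moving $\alpha_{n+1}$. By transitivity on pairs, there is $z_n\in Z_\ell(\QQb)$ with $y_w(z_n)=\alpha_{n+\ell}$ and $y_{w'}(z_n)=\tau_n\alpha_{n+\ell}$. By Lemma \ref{lem:equi}, we may fix such an $n$ with $\Pr(\sigma z_n\in\cW_J)>\kappa/2$. Put $n_0=n+j+mN$.

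With positive probability, $\sigma z_n\in\cW_J$ and both branches $(\sigma\alpha_i)$ and $(\sigma\tau_n\alpha_i)$ satisfy $S_i-S_{n_0}>-L$ for all $i\geq n_0$. For such $\sigma$, one of the two branches has $\delta>\eta$ at level $n+j$. By Lemma \ref{lem:step}, it has $\delta>C_0+L$ at level $n_0$. By Lemma \ref{lem:branch}(1), it has $\delta>C_0$ from then on. Thus $\sigma\in\cB$ or $\sigma\tau_n\in\cB$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $z_n\in Z_k(\QQb)$ lie above $\alpha_n$, and fix $\xi$ and $\xi'$.
\begin{enumerate}
\item For all large $n$ there is $\sigma$ with $I_\xi\subseteq D_{\sigma z_n}$.
\item Let the points $z_n'$ lie above another branch, and suppose that $(z_n,z_n')$ is generic along a subsequence. For large $n$ in this subsequence, we may also require $D_{\sigma z_n'}\subseteq D_{\xi'}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $x_n=\sigma\alpha_n$, and take $\cB$ from Proposition \ref{prop:escape}. By Lemma \ref{lem:branch}(1), there is $R$ with $|\delta(x_n)-S_n|\leq R$ for all $n$ and all $\sigma\in\cB$. In particular $S_n\geq-R$. Lemma \ref{lem:branch}(2) now gives
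\begin{equation}\label{eq:rho}
\rho(x_n)\leq3C_0+2R+\max_{i\leq n}(S_i-S_n)\qquad(\sigma\in\cB).
\end{equation}

Choose $U\subseteq g(U)$ as in Lemma \ref{lem:inertia}, with $v(Q_g)<1/8$ on $U$. By \eqref{eq:azuma}, for large $L$ the set
\[
X=\Bigl\{x\in U:\sum_{i<r}s(f^i(x))>-L\text{ for all }r\geq1\Bigr\}
\]
has positive $\mu$-measure. Fix such an $L$, and an integer $N\geq16(3C_0+2R+L)$. Let $\cU_J$ be the open set of $z\in U_\xi$ such that $x=t(z)$ has $g(x),\dots,g^N(x)\in U$, and $g^N(x)$ satisfies the inequalities defining $X$ for $r\leq J$. For Borel sets $Y\subseteq U$ we have $\mu(U\cap g^{-1}Y)\geq d^{-m}\mu(Y)$. Hence
\[
\mu_k(\cU_J)\geq\kappa:=d^{-mN}\mu(X)/|E_k|,
\]
independently of $J$. Take $J$ from Lemma \ref{lem:drift} with $\varepsilon=\frac12\kappa\Pr(\cB)\mu_k(U_{\xi'})$.

By Lemma \ref{lem:equi}, for large $n$ there is $\sigma\in\cB$ with $\sigma z_n\in\cU_J$ and $S_i\leq S_{n-mN}$ for all $i\leq n-mN-J$. In case (2) we may also require $\sigma z_n'\in U_{\xi'}$. Then \eqref{eq:rho} gives $\rho(x_{n-mN})\leq3C_0+2R+L$. Applying Lemma \ref{lem:step} $N$ times, we get $\rho(x_n)\leq1/4$. Both claims now follow from Lemma \ref{lem:inertia}.
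\end{proof}

\begin{theorem}\label{thm:deep}
If $a$ is not periodic, then $G_{\infty,\alpha}=E$ for all but finitely many iterated preimages $\alpha$ of $a$.
\end{theorem}

\begin{proof}
Fix a branch $(\alpha_n)$. The group $G_{k,\alpha_n}$ is the stabilizer in $E_k$ of the $\Gal(\QQb/K)$-orbit of $z_n$, so it contains every $D_{\sigma z_n}$. For large $n$ it therefore contains all the $I_\xi$, and hence $E(m+1)$, by \eqref{eq:closure}. Taking sections at level $m+1$, we find $n_1$ such that $G_{k_1,\alpha_n}=E_{k_1}$ for all $n\geq n_1$.

In particular, each vertex above $\alpha_{n_1}$ is conjugate over $K(\alpha_{n_1})$ to some $\alpha_n$. Proposition \ref{prop:local} gives $G_{\infty,\alpha_{n_1}}=E$, and the same follows for all vertices above $\alpha_{n_1}$. Thus the vertices with $G_{\infty,\alpha}\neq E$ form a subtree with no infinite branch. Such a subtree is finite.
\end{proof}

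\subsection{The open image theorem}
It remains to show that different subtrees are independent. The next proposition is an isogeny statement of the kind proposed for polynomials by Peng and Tucker \cite{PT}.

\begin{proposition}\label{prop:rigid}
Let $(\alpha_n)$ and $(\beta_n)$ be branches above non-periodic points of $\PP^1(K)$, with $\bigcup K(\beta_n)\subseteq\bigcup K(\alpha_n)$. Then there are $r\in\mathbb Z$ and an automorphism $\iota$ of $f$ such that $\beta_n=\iota(\alpha_{n+r})$ for all large $n$.
\end{proposition}

\begin{proof}
We may enlarge $K$ and drop initial terms. By Theorem \ref{thm:deep}, we may assume that $G_{\infty,\alpha_0}=E$. By Lemma \ref{lem:normal}(3), each $K(\beta_i)$ is some $K(\alpha_n)$. Both towers eventually grow by degree $d$ at each step. After another shift, we thus have $K(\alpha_n)=K(\beta_n)=:K_n$ and $G_{\infty,\alpha_n}=G_{\infty,\beta_n}=E$ for all $n$.

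\medskip\noindent\textbf{Claim}: The points $(\alpha_n,\beta_n)$ are not Zariski dense in $\PP^1\times\PP^1$.

Otherwise, lifts $(z_n,z_n')\in Z_k^2$ are generic along a subsequence. Fix $\xi'$ and a large $n$ in this subsequence. Both $z_n$ and $z_n'$ generate the normal closure of $K_{n+k}/K_n$. The two resulting identifications of its Galois group with $E_k$ differ by an automorphism $\vartheta$. It preserves each $E(i)$, since this subgroup corresponds to the normal closure of $K_{n+i}$. Moreover, $\vartheta(D_{\sigma z_n})=D_{\sigma z_n'}$ for all $\sigma$.

Proposition \ref{prop:key}(2) gives $\vartheta(I_\xi)\subseteq D_{\xi'}$ for every $\xi$. By \eqref{eq:closure}, $E(m+1)$ lies in $D_{\xi'}$, so it normalizes the $p$-group $I_{\xi'}$. Let $\gamma\in I_{\xi'}$ move a vertex $u$ of level $m$. For each $h\in R_u$, the element $[h,\gamma]\in I_{\xi'}$ acts on $T_u$ as $h$ does. So the image of $R_u$ in $E_k$ is a $p$-group. But it has $\Gamma$ as a quotient. This contradiction proves the claim.

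\medskip
After dropping finitely many points, the Zariski closure is a finite union of curves, none horizontal or vertical. They are permuted by $(f,f)$, and we may assume that they are defined over $K$. Regard them as covers of $\PP^1$ by the first projection.

Suppose that $Y'$ is mapped to $Y$. If $n$ is large and $(\alpha_{n+1},\beta_{n+1})\in Y'$, then all $d$ conjugates of this point over $K_n$ lie on $Y'$. Hence the image of $Y'$ in the pullback $f^*Y$ contains infinitely many complete fibers of $f^*Y\to Y$. So $f^*Y$ is irreducible and $\deg Y'\geq\deg Y$. As the curves are permuted, equality holds, and $Y'$ is birational to $f^*Y$.

Let $\Sigma$ be the finite set of branch points of the normalizations of these covers. We have shown that every non-critical preimage of a point of $\Sigma$ lies in $\Sigma$. A point outside $C$ has an infinite backward orbit outside $C$. So $\Sigma$ consists of critical points with $e_c=d$, and $|\Sigma|\leq1$. Therefore all the covers have degree $1$. The same holds for the second projection.

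Thus $Y$ and $Y'$ are graphs of M\"obius transformations $\iota$ and $\iota'$ with $f\circ\iota'=\iota\circ f$. Then $\iota'$ permutes $C$, and $\iota=\iota'$ on $C$. As $|C|\geq3$, we get $\iota=\iota'$. So $Y$ is invariant. It contains $(\alpha_n,\beta_n)$ for infinitely many $n$, hence for all $n$.
\end{proof}

\begin{theorem}\label{thm:open}
Let $a\in\PP^1(K)\setminus C$. Then $G_{\infty,a}$ is open in $E$ if and only if $a$ is neither periodic nor fixed by a non-trivial automorphism of $f$.
\end{theorem}

\begin{proof}
Put $H=G_{\infty,a}$. If $a$ is periodic, $H$ fixes a branch. If an automorphism $\iota\neq1$ fixes $a$, then $\iota$ acts non-trivially on the tree and commutes with an open subgroup of $H$. Neither can happen if $H$ is open, since open subgroups of $E$ contain $B_u$ for all $u$ of large level.

Conversely, suppose that $a$ is not periodic and $H$ is not open. By Theorem \ref{thm:deep}, there is $n$ such that $H_0=H\cap E(n)\subseteq E^{d^n}$ has open image in each factor. Choose a maximal set $X$ of vertices of level $n$ such that $H_0$ has open image in $E^X$. There is a vertex $w\notin X$ of level $n$.

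The kernel of $H_0\to E^X$ acts on $T_w$ through a subgroup of $E$ which is not open, but is normalized by an open subgroup. By Lemma \ref{lem:normal}(2), it acts trivially on some $T_{w'}\subseteq T_w$. Let $H_1$ be the stabilizer of $w'$ in $H_0$, and $V$ its open image in $E^X$. The action of $H_1$ on $T_{w'}$ factors through a continuous homomorphism $\Phi:V\to E$ with open image.

For $u$ of large level above $X$, we have $B_u\subseteq V$. Let $\Sigma_u$ be the set of branches of $T_{w'}$ moved by $\Phi(B_u)$. This group is normalized by an open subgroup of $E$, so Lemma \ref{lem:normal}(2) applies to it. We claim that the $\Sigma_u$, for $u$ of a fixed large level, partition the branches of $T_{w'}$. If two of them met, two commuting groups would contain a common non-abelian group $B_{u''}$. They cover because $\prod_uB_u$ is open, so that its image fixes no branch.

These partitions are nested and $H_1$-equivariant. A branch $(\alpha_i)$ through $w'$ therefore determines a branch $(\beta_i)$ through $X$, which is fixed by each element of $H_1$ fixing $(\alpha_i)$. Apply Proposition \ref{prop:rigid} over the fixed field of $H_1$. It gives $\beta_i=\iota(\alpha_{i+r})$ for large $i$, and hence $f^{|r|}(a)=\iota^{\pm1}(a)$. The automorphism $\iota$ has finite order, as it permutes $C$. Since $a$ is not periodic, $r=0$. Thus $\iota$ fixes $a$, and $\iota\neq1$ because the two branches are distinct.
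\end{proof}

\begin{remark}\label{rem:basilica}
Theorem \ref{B}(1) fails if the critical points are only assumed to be periodic. Let $f=x^2-1$. If $y$ has preimages $\pm\beta$, and $\gamma_\pm$ is a preimage of $\pm\beta$, then $(\gamma_+\gamma_-)^2=-y$; this identity is used in \cite{ABCCF}. So the multiplicative group generated by $t$ and its iterated preimages is $2$-divisible. Hence the generic tower contains all $2$-power roots of $-1$ and of $t+1$. This subtower has geometric group $\mathbb Z_2$, which meets the decomposition group at $a=-2$ trivially. The index at $a=-2$ is therefore infinite, although $-2$ has infinite orbit.
\end{remark}

\section{Applications to dynamical sequences}

We no longer assume that $G_{\infty,K}=E$.

\subsection{Elements fixing a vertex}
We use the martingale method of Jones \cite{Jo}.

\begin{lemma}\label{lem:fpp}
Let $H\subseteq\Aut(T)$ be a closed subgroup containing $E$. The Haar measure of the set of elements of $H$ fixing a vertex of level $n$ tends to zero.
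\end{lemma}

\begin{proof}
Let $X_n$ be the number of fixed vertices of level $n$. A coset of the transitive group $\Gamma'$ has on average one fixed point, so $(X_n)$ is a non-negative martingale. Being integer-valued, it is almost surely eventually constant.

Suppose that $X_n=r>0$, and vary the element within a coset of $\Lambda^{d^{n-1}}$. By $2$-transitivity, the label at a given fixed vertex can be made to have at least two fixed points. Changing this label alone by elements of $\Gamma'$ gives one fixed point on average. So $X_{n+1}$ is not constant on the coset. It depends on only $r$ labels, so it differs from $r$ with conditional probability at least $(d!)^{-r}$. Hence the limit of $X_n$ is almost surely $0$.
\end{proof}

\subsection{Prime divisors}

\begin{corollary}\label{cor:seq}
Let $a,b\in\PP^1(K)$ with $f^i(b)\neq a$ for all $i\geq0$. The primes modulo which the orbit of $b$ meets $a$ have natural density zero.
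\end{corollary}

\begin{proof}
We may ignore finitely many primes. If $a$ is periodic, the reduced orbit enters the cycle of $a$ through one of the finitely many non-periodic preimages $a'$ of that cycle. It then meets $a'$ modulo a prime of $K(a')$ of relative degree one. So it suffices to treat each $a'$ over $K(a')$, and we may assume that $a$ is not periodic.

In the same way we may replace $a$ by its preimages of any fixed level. By Theorem \ref{thm:deep}, we may therefore assume that $G_{\infty,a}\supseteq E$. For each $n$, and all but finitely many of the primes in question, the equation $f^n(x)=a$ has a solution in the residue field. So Frobenius fixes a vertex of level $n$. The result follows from Chebotarev's theorem and Lemma \ref{lem:fpp}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} A.~Abbes and T.~Saito, \emph{Ramification of local fields with imperfect residue fields}, Amer. J. Math. 124 (2002).
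\bibitem{ABCCF} F.~Ahmad, R.~Benedetto, J.~Cain, G.~Carroll and L.~Fang, \emph{The arithmetic basilica: a quadratic PCF arboreal Galois group}, J. Number Theory 238 (2022).
\bibitem{Ba} M.~Baker, \emph{A lower bound for average values of dynamical Green's functions}, Math. Res. Lett. 13 (2006).
\bibitem{BR} M.~Baker and R.~Rumely, \emph{Potential theory and dynamics on the Berkovich projective line}, Amer. Math. Soc., 2010.
\bibitem{BFHJY} R.~Benedetto, X.~Faber, B.~Hutz, J.~Juul and Y.~Yasufuku, \emph{A large arboreal Galois representation for a cubic postcritically finite polynomial}, Res. Number Theory 3 (2017).
\bibitem{BGJT} R.~Benedetto, D.~Ghioca, J.~Juul and T.~Tucker, \emph{Specializations of iterated Galois groups of PCF rational functions}, arXiv:2309.00840.
\bibitem{BEK} I.~Bouw, \"O.~Ejder and V.~Karemaker, \emph{Dynamical Belyi maps and arboreal Galois groups}, arXiv:1811.10086.
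\bibitem{CL} A.~Chambert-Loir, \emph{Mesures et \'equidistribution sur les espaces de Berkovich}, J. Reine Angew. Math. 595 (2006).
\bibitem{Ej} \"O.~Ejder, \emph{Arithmetic monodromy groups of dynamical Belyi maps}, arXiv:2201.09005.
\bibitem{Epp} H.~Epp, \emph{Eliminating wild ramification}, Invent. Math. 19 (1973).
\bibitem{FA} J.~Fari\~na-Asategui, \emph{Arboreal Galois representations of rational functions: fixed-point proportion and the extension problem}, arXiv:2601.19414.
\bibitem{FRL} C.~Favre and J.~Rivera-Letelier, \emph{\'Equidistribution quantitative des points de petite hauteur sur la droite projective}, Math. Ann. 335 (2006); corrigendum, 339 (2007).
\bibitem{Fo} J.-M.~Fontaine, \emph{Formes diff\'erentielles et modules de Tate des vari\'et\'es ab\'eliennes sur les corps locaux}, Invent. Math. 65 (1982).
\bibitem{Fo2} J.-M.~Fontaine, \emph{Il n'y a pas de vari\'et\'e ab\'elienne sur $\mathbb Z$}, Invent. Math. 81 (1985).
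\bibitem{Gr} R.~Grigorchuk, \emph{Just infinite branch groups}, in New horizons in pro-$p$ groups, Birkh\"auser, 2000.
\bibitem{Jo} R.~Jones, \emph{The density of prime divisors in the arithmetic dynamics of quadratic polynomials}, J. Lond. Math. Soc. 78 (2008).
\bibitem{Ju} J.~Juul, \emph{Rational functions with large iterated monodromy groups}, arXiv:2612.27707.
\bibitem{KNR} J.~K\"onig, D.~Neftin and S.~Rosenberg, \emph{Polynomial compositions with large monodromy groups and applications to arithmetic dynamics}, arXiv:2401.17872.
\bibitem{LO} F.~Liu and B.~Osserman, \emph{The irreducibility of certain pure-cycle Hurwitz spaces}, Amer. J. Math. 130 (2008).
\bibitem{Ne} V.~Nekrashevych, \emph{Self-similar groups}, Amer. Math. Soc., 2005.
\bibitem{Od} R.~Odoni, \emph{The Galois theory of iterates and composites of polynomials}, Proc. London Math. Soc. 51 (1985).
\bibitem{Pe} W.~Peng, \emph{A unique chief series in the arboreal Galois group of Belyi maps}, arXiv:2010.04846.
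\bibitem{PT} W.~Peng and T.~Tucker, \emph{Towards a theory of isogeny for arboreal representations}, arXiv:2612.43359.
\bibitem{RL} J.~Rivera-Letelier, \emph{Dynamique des fonctions rationnelles sur des corps locaux}, Ast\'erisque 287 (2003).
\bibitem{Ta} J.~Tate, \emph{$p$-divisible groups}, in Proceedings of a conference on local fields, Springer, 1967.
\bibitem{Yu} X.~Yuan, \emph{Big line bundles over arithmetic varieties}, Invent. Math. 173 (2008).
\end{thebibliography}

\end{document}
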